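\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sharp Limits to the Regularization of Friedmann-Lema\^itre-Robertson-Walker Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Stoica proposed continuing Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetimes through the Big Bang with a degenerate metric. Fern\'andez-Jambrina showed that, in cosmic time, the densitized energy and pressure of this proposal are regular for just one classical fluid, dust. We settle the question for flat models in every extension reached by a non-negligible set of observers, with no assumption on its coordinates or symmetry. The densities can be made bounded if and only if $(|\rho|+|p|)a^3$ is integrable in time. For $p=w\rho$ this means $-1<w<1$. The covariant Riemann tensor can be made bounded in exactly the same range of $w$. The metric can then be smooth if $w\le1/3$, whereas for $1/3<w<1$ the supremum of its possible orders of differentiability is $2(1+w)/(3w-1)$.
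\end{abstract}

\section*{}

At the Big Bang curvature invariants diverge and causal geodesics come to an end. One way of dealing with this inside General Relativity is to let the metric degenerate and to write the field equations in terms of quantities that stay finite. In this paper we determine how far that idea can be taken.

We work with flat FLRW spacetimes, $M=(0,t_*)\times\R^3$,
\begin{equation}\label{metric}
g=-dt^2+a^2(t)\,d\mathbf{x}^2 ,
\end{equation}
where the scale factor $a$ is smooth and positive and the singularity lies at $t=0$. Future singularities are included by reversing time. The energy density and the pressure are
\begin{equation}\label{friedmann}
\rho=\frac{3\dot a^2}{a^2},\qquad p=-\frac{2\ddot a}{a}-\frac{\dot a^2}{a^2},
\end{equation}
and, up to symmetries, the non-vanishing components of the covariant Riemann tensor are
\begin{equation}\label{riemann}
R_{titi}=-a\ddot a,\qquad R_{ijij}=a^2\dot a^2\quad(i\ne j).
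\end{equation}
A constant barotropic index $w=p/\rho\neq-1$ gives the power law
\begin{equation}\label{power}
a(t)=t^q,\qquad q=\frac{2}{3(1+w)},
\end{equation}
which has a Big Bang if $w>-1$ and a Big Rip if $w<-1$.

Stoica \cite{stoica} replaces $\rho$ and $p$ with the scalar densities
\[
\tilde\rho=\rho\sqrt{-g},\qquad \tilde p=p\sqrt{-g},
\]
and proves that they are smooth whenever $a$ is smooth across $t=0$. This is part of a theory of \emph{semi-regular} metrics \cite{singular}, which are smooth, may degenerate, and have a smooth tensor $R_{abcd}$. Fern\'andez-Jambrina \cite{comment} observed that the usual scale factors are not smooth. For (\ref{power}) the densities behave as $t^{-2w/(1+w)}$, so dust is the only fluid with $0\le w\le 1$ for which they are finite. He also found that densitizing cures neither the Big Rip nor the singularities with finite scale factor.

These conclusions refer to the coordinates $(t,\mathbf{x})$. However, the regularity of a density depends on the smooth structure put on the boundary, and other structures are in use, such as conformal time \cite{ashtekar} or a time with vanishing lapse \cite{klinkhamer}. The inextendibility theorems for FLRW spacetimes \cite{holonomy,sbierski,ling} do cover arbitrary smooth structures, but they require a non-degenerate metric. To our knowledge, no obstruction was known for degenerate extensions in unspecified coordinates.

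By an \emph{extension} we mean a smooth embedding $\iota$ of $M$ onto an open subset of a smooth four-manifold $\hat M$. A tensor or density on $M$ is of class $C^k$ in the extension if it is the restriction of a $C^k$ field on $\hat M$. For non-integer $k$ this is meant in the local H\"older sense. It is \emph{locally bounded} if its components are bounded on the part of $\iota(M)$ lying in any compact subset of a chart. The metric is allowed to degenerate.

Some condition on $\iota$ is needed, or else every power law could be regularized. Indeed, with $\mathbf{x}=e^{-1/t}\mathbf{y}$ we get
\[
g=-dt^2+t^{2q}e^{-2/t}\left(d\mathbf{y}+t^{-2}\mathbf{y}\,dt\right)^2 ,
\]
and $g$, $R_{abcd}$, $\tilde\rho$, $\tilde p$ are smooth up to $t=0$ for every $q$. But the only comoving observer who arrives there is $\mathbf{x}=0$. We therefore call an extension \emph{thick} if there is a compact set $K\subset\hat M$ such that
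\begin{equation}\label{thick}
\liminf_{t\to0}|K_t|>0,\qquad K_t=\{\mathbf{x}:\iota(t,\mathbf{x})\in K\},
\end{equation}
where $|\cdot|$ is Lebesgue measure.

This is a weak requirement. Causal geodesics with linear momentum $\mathbf{P}$ satisfy
\[
\frac{d\mathbf{x}}{dt}=\frac{\mathbf{P}}{a\sqrt{\varepsilon a^2+\mathbf{P}^2}},
\]
with $\varepsilon=1$ if timelike and $\varepsilon=0$ if lightlike. Those with the same $\mathbf{P}$ and $\varepsilon$ are thus the translates $\mathbf{x}_0+\mathbf{c}(t)$ of one curve. Exhaust $\hat M$ by compact sets $K^n$, and let $E_n$ be the set of $\mathbf{x}_0$ whose geodesic stays in $K^n$ for $t\le1/n$. For such $t$ the set $K^n_t$ contains a translate of $E_n$, so $E_n$ is null unless the extension is thick. A geodesic with an endpoint at $t=0$ belongs to some $E_n$. Hence, for each momentum, almost no free particle reaches an extension that is not thick.

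The simplest thick extensions are the \emph{changes of time}: $\hat M=\R\times\R^3$ and $\iota(t,\mathbf{x})=(\tau(t),\mathbf{x})$, where $\tau$ is an increasing diffeomorphism onto $(0,\infty)$. We specify $\tau$ only near $t=0$, and we put a mirror copy of $M$ on $\tau<0$.

For some statements we must exclude oscillating scale factors. We call $a$ \emph{tame} if its germ at $0^+$ lies in a Hardy field $\mathcal H$ containing $t$, that is, in a field of smooth germs closed under $d/dt$. Every function built from $t$ by arithmetic operations, exponentials and logarithms is tame. A Hardy field can be enlarged so as to contain the real constants and be closed under integration, exponentials and logarithms of positive elements \cite{bourbaki,rosenlicht}, and we assume that this has been done.

Each element of $\mathcal H$ is monotone and of constant sign near $0$, and so has a limit in $[-\infty,\infty]$. If $\varphi\in\mathcal H$ is bounded and $u\in\mathcal H$ is positive and tends to $0$, then
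\begin{equation}\label{hardy}
\left(u\frac{d}{du}\right)^{j}\varphi\quad\text{is bounded for every } j\ge0 .
\end{equation}
In fact, $u\,d\varphi/du$ belongs to $\mathcal H$, and a non-zero limit would make $\varphi$ diverge at least like $\log u$. Iteration gives (\ref{hardy}).

\begin{lemma}\label{time}
If $m_1,\dots,m_n\in\mathcal H$ are integrable near $0$, there is a change of time for which every $m_j\,dt/d\tau$ tends to zero at $\tau=0$, together with all its derivatives.
\end{lemma}

\begin{proof}
Let $m=1+\sum|m_j|$ and $u=\int_0^tm\,dt$, and define $\tau$ by $u=e^{-1/\tau}$. Then
\[
m_j\frac{dt}{d\tau}=\frac{m_j}{m}\,\frac{e^{-1/\tau}}{\tau^2},\qquad \frac{d}{d\tau}=\frac1{\tau^2}\,u\frac{d}{du},
\]
and the claim follows from (\ref{hardy}) with $\varphi=m_j/m$.\qed
\end{proof}

We can now say exactly when the densities can be regularized.

\begin{theorem}\label{densities}
For any scale factor the following are equivalent:
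\begin{enumerate}
\item[(a)] $(|\rho|+|p|)a^3$ is integrable near $t=0$.
\item[(b)] $\tilde\rho$ and $\tilde p$ are locally bounded in some thick extension.
\item[(c)] Some change of time makes $g$, $\tilde\rho$ and $\tilde p$ continuous.
\end{enumerate}
If $a$ is tame, ``continuous'' may be replaced by ``smooth''.
\end{theorem}

\begin{proof}
Clearly (c) implies (b). A locally bounded density has a finite integral over a compact set, so (b) gives $\int(|\rho|+|p|)a^3|K_t|\,dt<\infty$. By (\ref{thick}) this implies (a).

Assume (a). Since $\rho a^3=\frac43(da^{3/2}/dt)^2$, the derivative of $a^{3/2}$ is integrable, and $a$ has a finite limit at $t=0$. After a change of time,
\begin{equation}\label{lapse}
g=-\left(\frac{dt}{d\tau}\right)^2d\tau^2+a^2d\mathbf{x}^2,\qquad
\tilde\rho=\rho a^3\left|\frac{dt}{d\tau}\right|,\qquad
\tilde p=pa^3\left|\frac{dt}{d\tau}\right| .
\end{equation}
Take $m=(1+\rho^2a^6+p^2a^6)^{1/2}$ and $\tau^2=\int_0^tm\,dt$. Then $dt/d\tau=2\tau/m$, and all the fields in (\ref{lapse}) are continuous at $\tau=0$.

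If $a$ is tame, it is monotone and bounded, so $a\dot a$ is integrable. We apply Lemma \ref{time} to $1$, $a\dot a$, $\rho a^3$ and $pa^3$. All $\tau$-derivatives of positive order of the components in (\ref{lapse}) then vanish at $\tau=0$, and the mirror extension is smooth.\qed
\end{proof}

The densitized stress-energy tensor of \cite{stoica} equals $\tilde p\,g-(\tilde\rho+\tilde p)g_{\tau\tau}d\tau^2$, so it inherits the regularity in (c).

For power laws, condition (a) holds if and only if $-1<w<1$. Radiation is therefore as regularizable as dust, and the stiff fluid is the only classical one that fails. The threshold $w=1$ is known from the convergence of the action \cite{barrowtipler,barrow} and from the variational problem with a singular boundary \cite{boyle}. Theorem \ref{densities} shows that such an integral is the only obstruction.

The other singularities examined in \cite{comment} are also decided. Condition (a) forces $a$ to be bounded, which excludes every Big Rip and Grand Rip \cite{grand}. It holds at a Grand Bang, $a=\exp(-ct^{-\alpha})$ with $c,\alpha>0$. For $a=a_0+a_1t^\alpha$, with $a_0>0$, $a_1\ne0$ and $0<\alpha\ne1$, it holds if and only if $\alpha>1$. In the classification of \cite{NOT}, these models are thus regularizable when of Type II (sudden) or Type IV, and never when of Type III.

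Regular densities say little about the geometry, so we turn to the tensor $R_{abcd}$.

\begin{theorem}\label{curvature}
\begin{enumerate}
\item[(i)] If $a$ is tame and $a\dot a$ is bounded near $t=0$, some change of time makes $g$, $R_{abcd}$, $\tilde\rho$ and $\tilde p$ smooth.
\item[(ii)] If $|\dot a|\,(a^3|\ddot a|)^{1/2}$ is not integrable near $t=0$, then $R_{abcd}$ is not locally bounded in any thick extension.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Both $f=a\dot a$ and $a$ are bounded and monotone near $0$, so $\dot f$ and $\dot a$ are integrable. The same then holds for
\[
|a\ddot a|^{1/2}=|\dot f-\dot a^2|^{1/2},\qquad \rho a^3=3f\dot a,\qquad pa^3=f\dot a-2a\dot f .
\]
Apply Lemma \ref{time} to these three functions and to $1$, $f$, $\dot f$. The fields (\ref{lapse}) become smooth, and so do $R_{\tau i\tau i}=-a\ddot a\,(dt/d\tau)^2$ and $R_{ijij}=f^2$.

(ii) Let $\epsilon^{abcd}$ be the permutation symbol and
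\[
\mathcal E=\tfrac14\,\epsilon^{abcd}\epsilon^{efgh}R_{abef}R_{cdgh}.
\]
This is $\det g$ times the Gauss-Bonnet scalar, but the formula contains no inverse metric. Hence $|\mathcal E|^{1/2}$ is a scalar density which is locally bounded whenever $R_{abcd}$ is. Its integral over $\iota^{-1}(K)$ would then be finite. By (\ref{riemann}), $\mathcal E=-24a^3\dot a^2\ddot a$ in the coordinates $(t,\mathbf{x})$, and this contradicts (\ref{thick}).\qed
\end{proof}

Part (i) covers the power laws with $-1<w\le1/3$, the Grand Bang, and $a=a_0+a_1t^\alpha$ with $\alpha>1$. Part (ii) covers $w\ge1$, $w<-1$, the Grand Rip, and $\alpha\le2/3$.

The argument for (ii) is not tied to cosmology. In a Schwarzschild black hole of mass $m$ we have $|\mathcal E|^{1/2}=\sqrt{48}\,m\sin\theta/r$, which is not integrable at $r=0$. So if $R_{abcd}$ is locally bounded, almost none of the observers with constant $t,\theta,\phi$ has an endpoint at the singularity. The semi-regular extension of \cite{schwarzschild}, with $r=\tau^2$ and $t=\xi\tau^4$, is reached only by those with $t=0$. We see that no other choice of coordinates can admit a set of positive measure.

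The Big Bangs with $1/3<w<1$ remain. No change of time can help here, since it does not alter the divergent component $R_{ijij}$. Nevertheless the curvature can be regularized, at a precise cost in the smoothness of the metric.

For a tame scale factor let $q=\lim t\dot a/a$, and suppose that $0<q<\infty$. L'H\^opital's rule gives
\begin{equation}\label{asymptotics}
a=t^{q+o(1)},\qquad t\ddot a/\dot a\to q-1 .
\end{equation}
By (\ref{friedmann}), $p/\rho$ then tends to a limit $w$, related to $q$ as in (\ref{power}).

\begin{theorem}\label{sharp}
Let $a$ be tame with $1/3<w<1$, that is, $1/3<q<1/2$, and let
\[
k_*=\frac{2}{3(1-2q)}=\frac{2(1+w)}{3w-1}>2 .
\]
\begin{enumerate}
\item[(i)] If $k>k_*$, there is no thick extension in which $g$ is of class $C^k$ and $R_{abcd}$ is locally bounded.
\item[(ii)] If $k<k_*$, there is a thick extension with $\hat M=\R^4$ in which $g$ is of class $C^k$ and $R_{abcd}$, $\tilde\rho$, $\tilde p$ are continuous. Every comoving observer has an endpoint in it, and different observers have different endpoints.
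\end{enumerate}
\end{theorem}

For (i) we show that all observers must cross certain hypersurfaces which are too small to let them through. The size of these hypersurfaces is controlled by piecewise polynomial approximation, an idea due to Yomdin \cite{yomdin}.

\begin{proof}[of Theorem \ref{sharp}(i)]
Suppose that such an extension exists. Lowering $k$, we may assume that it is not an integer. Choose $q_1\in(q,1/2)$ so close to $q$ that
\[
\beta=\tfrac32-3q_1>1/k .
\]
We consider only times so small that $\ddot a<0$, $\dot a/a\ge q/2t$ and $a\ge t^{q_1}$, as (\ref{asymptotics}) allows. Cover the set $K$ of (\ref{thick}) with finitely many closed coordinate cubes. In each cube $Q$, norms, areas and eigenvalues refer to the Euclidean structure of its coordinates.

\emph{Pointwise estimates.} On $Q\cap\iota(M)$ write $g=h-dt^2$, with $h=a^2d\mathbf{x}^2$. Let $h_1\ge h_2\ge h_3>h_4=0$ be the eigenvalues of $h$, and $g_1\ge\dots\ge g_4$ those of $g$. For vectors $v,v'$, put $v''=dt(v)\,v'-dt(v')\,v$. By (\ref{riemann}),
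\[
R(v,v',v,v')=\frac{\dot a^2}{a^2}\left(h(v,v)h(v',v')-h(v,v')^2\right)-\frac{\ddot a}{a}\,h(v'',v'').
\]
Both terms are non-negative. Taking orthonormal eigenvectors for $h_1$ and $h_2$, and using the bound on $R_{abcd}$, we obtain
\[
h_1h_2\le Ct^2 .
\]

Since $g\le h$, we have $g_2\le h_2$. The hyperplane $dt=0$, on which $g=h$, meets the span of the first three eigenvectors of $h$ in dimension at least two. So $g_2\ge h_3$ by the min-max principle. Altogether,
\begin{equation}\label{eigen}
0<h_3\le g_2\le Ct .
\end{equation}
The three-form $\Omega=dx^1\wedge dx^2\wedge dx^3$ has norm $a^{-3}(h_1h_2h_3)^{1/2}$. As $1-3q_1<0$, (\ref{eigen}) gives
\begin{equation}\label{flux}
|\Omega|\le Ct^{1-3q_1}g_2^{1/2}\le Cg_2^{\,\beta}.
\end{equation}
Let $Y\subset Q\cap\iota(M)$ be a Borel set of finite three-dimensional area, contained in finitely many smooth submanifolds of dimension at most three. By the area formula \cite{federer}, the comoving observers that meet $Y$ form a set of labels $\mathbf{x}$ of measure
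\begin{equation}\label{area}
|\mathbf{x}(Y)|\le \mathrm{area}(Y)\,\sup_Y|\Omega| .
\end{equation}

\emph{Observers stay in one cube.} By (\ref{thick}) there is $m>0$ such that, at each small time $T$, one of the cubes $Q$ contains a set of observers of measure at least $m$. By (\ref{eigen})--(\ref{area}), those that meet $\partial Q$ at some time $t\le T$ have measure at most $CT^\beta$. Fix $T$ with $CT^\beta<m$. Then a set of observers of positive measure remains in $Q$ for all $t\le T$.

Since $g_2>0$, this set has a subset $E$ of positive measure on which $g_2>3\mu_0$ at time $T$, for some $\mu_0>0$. Along each of these observers $g_2\to0$ as $t\to0$, by (\ref{eigen}).

\emph{A small barrier.} Let $\mu<\mu_0$ be small. Divide $Q$ into equal cubes of side $\ell$, comparable to $\mu^{1/k}$ and small enough that on each of them $g$ differs by at most $\mu/2$, in operator norm, from a Taylor polynomial $\Pi$ of degree $\lfloor k\rfloor$. Choose $\mu'\in(3\mu/2,5\mu/2)$ such that none of the polynomials $\det(\Pi-\mu'I)$ vanishes identically. This excludes only finitely many values.

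Let $Y$ be the set of points of $Q\cap\iota(M)$ with $t\le T$ and $\mu\le g_2\le3\mu$ which lie on a face of a small cube or on the zero set of its polynomial $\det(\Pi-\mu'I)$. By Crofton's formula \cite{federer}, the zero set of a non-zero polynomial of bounded degree has area $O(\ell^3)$ in a cube of side $\ell$. There are $O(\ell^{-4})$ cubes, so
\[
\mathrm{area}(Y)\le C\ell^{-1}\le C\mu^{-1/k}.
\]

Every observer in $E$ has an arc along which $g_2$ goes from $3\mu$ to $\mu$ and stays between these values. If the arc meets no face, it lies in one small cube. The second eigenvalue of $\Pi$ then goes from at least $5\mu/2$ to at most $3\mu/2$, and so takes the value $\mu'$. In either case the observer meets $Y$. By (\ref{flux}) and (\ref{area}),
\[
|E|\le C\mu^{\beta-1/k},
\]
with $C$ independent of $\mu$. Letting $\mu\to0$ we get $|E|=0$, a contradiction.\qed
\end{proof}

For (ii) we fold the slices of constant time more and more finely as $t\to0$, so that their growing coordinate area absorbs the divergence of $R_{ijij}$. The construction is modelled on the von Koch curve and its higher-dimensional relatives \cite{davidtoro}. Its basic step is a snake map of the kind used in \cite{guth}.

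\begin{lemma}\label{snake}
There is a constant $r\in(0,1/2]$ with the following property. For every small $\lambda>0$ there is a diffeomorphism $F_0$ of the $(z,x)$ plane which is the identity for $|z|\ge1$, commutes with $x\mapsto x+2\lambda$, and is such that $G_0(z,x)=F_0(z/2,\lambda^2x)$ satisfies
\begin{equation}\label{snakebound}
r\lambda|v|\le|DG_0\,v|\le2\lambda|v|\qquad\text{for } |z|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Join the segments $\{x=j,\ |z|\le L\}$, $j\in\mathbb Z$, alternately at the top and at the bottom, with copies of one fixed smooth U-turn of height at most $1$. This gives a smooth embedded curve $\Gamma$, invariant under $x\mapsto x+2$. Choose $L$ so that one period has length $2/\lambda$. Then $1\le L\le1/(2\lambda)$ for small $\lambda$.

Parametrize $\Gamma$ by arc length $s$ and let $\nu$ be a unit normal. Neither the shape of the turns nor the spacing of the strands depends on $L$. So there is $r\le1/2$, independent of $\lambda$, such that $r$ times the curvature is at most $1/2$ in absolute value and $(z,s)\mapsto\Gamma(s)+rz\,\nu(s)$ is an embedding for $|z|\le1$. On this strip set
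\[
G_0(z,x)=\lambda\left(\Gamma(x)+rz\,\nu(x)\right).
\]
The partial derivatives of $G_0$ are orthogonal. One has length $r\lambda$ and the other has length between $\lambda/2$ and $3\lambda/2$, which gives (\ref{snakebound}).

The image lies in $|z|\le\lambda(L+2)<1$, and $G_0(z,x+2/\lambda)=G_0(z,x)+(0,2\lambda)$. Hence $(z,x)\mapsto G_0(2z,x/\lambda^2)$ embeds the annulus $[-\frac12,\frac12]\times\R/2\lambda\mathbb Z$ in $(-1,1)\times\R/2\lambda\mathbb Z$. This embedding is homotopic to the inclusion, and it preserves orientation for the right sign of $\nu$. Homotopic essential simple closed curves on a surface are isotopic \cite{farb}, and tubular neighbourhoods are unique up to isotopy \cite{hirsch}. The embedding is therefore isotopic to the inclusion.

By the isotopy extension theorem \cite{hirsch}, this isotopy extends to one of the whole cylinder, supported in $|z|<1$. We lift it to the plane and let $F_0$ be its final map. This reproduces $G_0$ up to a translation, which does not affect (\ref{snakebound}).\qed
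\end{proof}

\begin{proof}[of Theorem \ref{sharp}(ii)]
We may assume that $k>2$ and that $k$ is not an integer. Choose $q_0\in(1/3,q)$ so close to $q$ that $\kappa=1-2q_0$ satisfies $3k<2/\kappa$. Fix $\sigma$ with
\begin{equation}\label{sigma}
6<3k<\sigma<2/\kappa .
\end{equation}
By (\ref{asymptotics}) and (\ref{hardy}), $(t\,d/dt)^ja=O(t^{q_0})$ for every $j$. The number $\lambda<1/2$ will be fixed below. Implied constants may depend on $\lambda$, but not on the index $n$.

\emph{The embedding.} On $\R^4$, with coordinates $(z,\mathbf{x})$, let $F_i$ act as $F_0$ on $(z,x^i)$ and fix the other two coordinates. Let $S_i$ multiply $z$ by $1/2$, $x^i$ by $\lambda^2$, and the other two coordinates by $\lambda$. Define
\[
G=F_1S_1F_2S_2F_3S_3,\qquad S=S_1S_2S_3,
\]
so that $S(z,\mathbf{x})=(z/8,\lambda^4\mathbf{x})$. Each $F_iS_i$ maps the slab $B=\{|z|\le1\}$ into itself and obeys (\ref{snakebound}) there. With $A=(r\lambda)^{-3}$ we thus have
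\begin{equation}\label{Gbound}
G(B)\subset B,\qquad A^{-1}|v|\le|DG\,v|\le(2\lambda)^3|v|\quad\text{on }B .
\end{equation}
The diffeomorphism
\[
F=GS^{-1}=F_1\,(S_1F_2S_1^{-1})\,(S_1S_2F_3S_2^{-1}S_1^{-1})
\]
is the identity for $|z|\ge1$. By the periodicity of its factors, $F-\mathrm{id}$ and $F^{-1}-\mathrm{id}$ are bounded together with all their derivatives.

Let $\Phi_n=G^nS^{-n}$. Then $\Phi_{n+1}=G^nFS^{-n}$, which agrees with $\Phi_n$ for $|z|\ge8^{-n}$. Since $B$ is convex, (\ref{Gbound}) gives
\[
|\Phi_{n+1}-\Phi_n|\le(2\lambda)^{3n}\sup|F-\mathrm{id}| .
\]
Also,
\[
|\Phi_{n+1}^{-1}-\Phi_n^{-1}|=|S^n(F^{-1}-\mathrm{id})G^{-n}|\le8^{-n}\sup|F^{-1}-\mathrm{id}| .
\]
The maps $\Phi_n$ and their inverses therefore converge uniformly, and $\Phi=\lim\Phi_n$ is a homeomorphism of $\R^4$. It restricts to a diffeomorphism from $\{z\ne0\}$ onto the complement of $\Sigma=\Phi(\{z=0\})$.

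Define $\gamma>0$ by $8^{-\gamma}=\lambda^\sigma$. Take a change of time $z(t)$ with $t=|z|^\gamma$ near $0$, and set
\[
\iota(t,\mathbf{x})=\Phi(z(t),\mathbf{x}),
\]
with the mirror copy on $z<0$. The observer $\mathbf{x}$ has the endpoint $\Phi(0,\mathbf{x})$, so these endpoints are distinct. The extension is thick, with $K=\Phi([0,1]^4)$. We extend all fields by zero on $\Sigma$ and check their regularity in the standard coordinates $y$ of $\hat M=\R^4$.

\emph{Coordinates on a layer.} On the $n$th layer, $8^{-n-1}\le|z|\le8^{-n}$, we use the coordinates $(Z,\mathbf{X})=S^{-n}(z,\mathbf{x})$, so that $1/8\le|Z|\le1$. There $\Phi=\Phi_{n+1}$, and hence
\[
(Z,\mathbf{X})=\Psi_n(y)=F^{-1}G^{-n}(y),\qquad y\in G^n(B).
\]
Let $d_j(n)$ be the supremum of $|D^jG^{-n}|$ on $G^n(B)$. By (\ref{Gbound}), $d_1(n)\le A^n$. The derivatives of $G^{-1}$ of each positive order are bounded, and $|DG^{-1}|\le A$ on $G(B)$. For $j\ge2$, the chain rule and induction on $j$ give
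\[
d_j(n+1)\le A\,d_j(n)+O(A^{jn}).
\]
Since $A^j>A$, it follows that $d_j(n)=O(A^{jn})$. Consequently
\begin{equation}\label{Psi}
|D^j\Psi_n|=O(A^{jn}),\qquad j\ge1 .
\end{equation}

\emph{Size of the fields.} For large $n$ we have $t=\lambda^{\sigma n}|Z|^\gamma$ on the $n$th layer, and
\[
g=-(\gamma t/Z)^2dZ^2+\lambda^{8n}a^2\,d\mathbf{X}^2 .
\]
Since $d/dZ=(\gamma/Z)\,t\,d/dt$, these components and their derivatives of any fixed order are
\begin{equation}\label{gsize}
O\left(t^2+\lambda^{8n}t^{1-\kappa}\right)=O\left(\lambda^{(\sigma+6)n}\right),
\end{equation}
where we have used (\ref{sigma}). In the same coordinates,
\[
R_{ZiZi}=O\left(\lambda^{8n}t^{1-\kappa}\right),\qquad
R_{ijij}=O\left(\lambda^{16n}t^{-2\kappa}\right),\qquad
|\tilde\rho|+|\tilde p|=O\left(\lambda^{12n}t^{3q_0-1}\right).
\]
All three are $O(\lambda^{(12+\eta)n})$, where
\[
\eta=\min\{\sigma-6,\ 4-2\sigma\kappa,\ \sigma(3q_0-1)\}>0
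\]
does not depend on $\lambda$. We now fix $\lambda$ so small that
\[
\lambda^{12+\eta}A^4=r^{-12}\lambda^\eta<1,\qquad
\lambda^{\sigma+6}A^{k+2}=r^{-3(k+2)}\lambda^{\sigma-3k}\le1 .
\]

Passing to the coordinates $y$ multiplies $R_{abcd}$, $\tilde\rho$ and $\tilde p$ by four factors of $D\Psi_n$. By (\ref{Psi}) and the first inequality, they tend to zero uniformly as $n\to\infty$. As $\Phi$ is a homeomorphism, they are continuous on $\R^4$.

The metric acquires two such factors. By (\ref{Psi}), (\ref{gsize}) and the second inequality, its components in the coordinates $y$ satisfy
\begin{equation}\label{holder}
|D^jg|=O\left(\lambda^{(\sigma+6)n}A^{(j+2)n}\right)=O\left(A^{(j-k)n}\right)
\end{equation}
on the $n$th layer. All derivatives of order $j<k$ thus tend to zero at $\Sigma$. Applying the mean value theorem on segments, up to their first point in $\Sigma$, we see that $g$ is of class $C^{\lfloor k\rfloor}$ and that these derivatives vanish on $\Sigma$.

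Finally, let $\varphi$ be a derivative of order $\lfloor k\rfloor$ of a component of $g$, and let $s=k-\lfloor k\rfloor$. Take two points of a fixed bounded set at distance $d\in(A^{-n-1},A^{-n}]$. By (\ref{holder}), $|\varphi|=O(A^{-sn})$ on the closed set $\Phi(\{|z|\le8^{-n}\})$, and $|D\varphi|=O(A^{(1-s)n})$ outside it. Follow the segment between the two points from each end until it first meets this set, if it does. The two values of $\varphi$ differ by
\[
O\left(dA^{(1-s)n}+A^{-sn}\right)=O(d^s).
\]
Hence $g$ is of class $C^k$.\qed
\end{proof}

To conclude, the limits found in \cite{comment} are those of cosmic time, and we have replaced them with limits that hold in every thick extension. For power laws they are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Barotropic index & $\tilde\rho$, $\tilde p$ & Metric, if $R_{abcd}$ is locally bounded\\
\hline
$w<-1$ & never locally bounded & no such extension\\
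$-1<w\le1/3$ & can be smooth & can be smooth\\
$1/3<w<1$ & can be smooth & $C^k$ for $k<k_*$, never for $k>k_*$\\
$w\ge1$ & never locally bounded & no such extension\\
\hline
\end{tabular}
\end{center}

In particular, no power law stiffer than radiation has a thick semi-regular extension. In all cases the curvature scalars still diverge, so what is regularized is a set of tensor components and not the tidal forces.

The criterion for the densities is complete for all flat models. For the curvature we have not decided the endpoint $k=k_*$, nor scale factors outside the hypotheses of Theorems \ref{curvature} and \ref{sharp}. These include some logarithmic corrections to $w=1/3$ and $w=1$, and the Type III models with $2/3<\alpha<1$.

\end{document}
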